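\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Sublevel sets in the fractional composite membrane problem]{A short proof of the sublevel set property in the composite membrane problem with fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the subsets $D$ of a bounded domain $\Om\subset\R^n$ with prescribed measure, one seeks to minimize the first Dirichlet eigenvalue of $(-\Delta)^s+\al\chi_D$. Gonz\'alez, Lee and Lee proved that a minimizer exists, determined the regularity of its eigenfunction $u$, and showed that $D$ is a sublevel set of $u$ when $s\le 1/2$ and $\al$ is below a critical value.

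We give a short proof of their theorem. The extension problem, the blowup analysis and the nondegeneracy estimates are replaced by one deformation of the domain and one cut-off function. The argument works for every $\al>0$ whenever $2s\le n$. In a supplement we treat the remaining case $n=1$, $s>1/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shape of optimal configurations for a nonlocal composite membrane. Fix a bounded domain (a connected open set) $\Om\subset\R^n$ of class $C^{1,1}$, and numbers $0<s<1$, $\al>0$ and $0\le A\le|\Om|$. For a measurable set $D\subset\Om$, let $\lambda_\Om(\al,D)$ be the lowest eigenvalue of
\begin{equation*}
\begin{alignedat}{2}
(-\Delta)^su+\al\chi_Du&=\lambda u&&\quad\text{in }\Om,\\
u&=0&&\quad\text{in }\R^n\setminus\Om,
\end{alignedat}
\end{equation*}
and put
\begin{equation}\label{eq-La}
\La=\La_\Om(\al,A)=\inf_{|D|=A}\lambda_\Om(\al,D).
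\end{equation}
An \emph{optimal pair} $(u,D)$ consists of a minimizing set $D$, called an \emph{optimal configuration}, and a corresponding first eigenfunction $u$ with $\norm{u}_{L^2}=1$. The basic questions are whether optimal pairs exist, how regular $u$ is, and how $D$ is related to $u$.

\subsection{History}
For the Laplacian these questions were answered in \cite{CGI+}, where it is shown that $D=\{u\le t\}$ for some $t$. The free boundary $\partial D$ was then studied in \cite{CK,CKT}. In the local case the level set $\{u=t\}$ is easy to handle, because $\Delta u$ vanishes almost everywhere on it. The fractional Laplacian has no such property.

Problem \eqref{eq-La} was treated by Gonz\'alez, Lee and Lee. Their main theorem \cite[Theorem 1.1]{GLL} gives existence and regularity for $\al\le\overline\al_\Om(A)$, where $\overline\al_\Om(A)$ is the value of $\al$ at which $\La=\al$. It gives the sublevel set property for $\al<\overline\al_\Om(A)$ and $s\le\frac12$. To prove the latter, they pass to the Caffarelli--Silvestre extension and blow up a two-phase unstable obstacle problem. Nontriviality of the blowups comes from a nondegeneracy estimate, which uses a Harnack inequality and an iteration that requires $s\le\frac12$. The case $s=\frac12$ needs a different normalization and a Liouville theorem. The symmetry and symmetry breaking results of \cite{GLL} are separate theorems, which we do not revisit.

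For related fractional rearrangement problems see \cite{ACF,BCM,Ghosh}. In particular, \cite[Claim 5]{BCM} approaches the critical level set by exchanging two pieces of it. That argument needs a competitor which differs from the optimizer only on the level set. In the present setting it shows that $\{u=t\}$ cannot be divided between $D$ and $\Om\setminus D$. It leaves open the possibility that $D=\{u<t\}$ and $|\{u=t\}|>0$, which is the real obstacle to the sublevel set property.

\subsection{Main results}
The following statement contains \cite[Theorem 1.1]{GLL}. There is no upper bound on $\al$.

\begin{theorem}\label{thm-main}
Let $0<s<1$, $\al>0$ and $A\in[0,|\Om|]$.
\begin{enumerate}[(i)]
\item An optimal pair exists.
\item For every optimal pair $(u,D)$ we have $u>0$ a.e. in $\Om$, after a change of sign, and
\[
u\in H^{2s}_{loc}(\Om)\cap C^\beta(\Om)\cap C^s(\R^n).
\]
Here $\beta=2s$ if $s\ne\frac12$, while $\beta\in(0,1)$ is arbitrary if $s=\frac12$.
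\item Suppose that $2s\le n$, that is, $s\le\frac12$ or $n\ge2$. Then every optimal pair with $u\ge0$ satisfies, up to a null set,
\begin{equation}\label{eq-sublevel}
D=\{x\in\Om:u(x)\le t\},\qquad t:=\sup\{c:|\{u<c\}|<A\}.
\end{equation}
If $0<A<|\Om|$, then also $|\{u=t\}|=0$.
\end{enumerate}
\end{theorem}

The substance of the theorem is (iii), and the idea of the proof is as follows. Suppose that $u=t$ on a set of positive measure outside $D$. We add to $D$ a piece of this set of measure about $h$, and we lower $u$ by $Mh$ on that piece. The lowering saves about $2\al tMh^2$ in potential energy. Since points have zero capacity when $2s\le n$, its cost is at most $Ch^2$ with $C$ independent of $M$, provided that the piece lies close to a single point.

We still have to restore the measure of $D$. Simply removing a part of $D$ on which $u$ is close to $t$ leaves an error $o(h)$, which is too large. Instead we move $D$ \emph{and} $u$ by a smooth deformation of $\Om$. The energy depends smoothly on this deformation, however rough $D$ may be. The first order terms cancel, and the error is again $Ch^2$. For large $M$ this contradicts optimality.

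The tools have well-known precedents. Correcting a volume by a diffeomorphism is a classical device, see \cite[Chapter 17]{Maggi} and, for eigenvalues, \cite{BL}. Second order expansions of nonlocal energies under such maps are used in \cite{CSV}. The relation between the level $t$ and the multiplier of the volume constraint appears, for the Laplacian, in \cite{CK}. Second order conditions are tested with concentrated perturbations in \cite{MW,CKT,FMP}, for local unstable free boundary problems. Our contribution is the combination in Lemmas \ref{lem-variation} and \ref{lem-level}, which excludes a level set of positive measure with no analysis of the free boundary.

Apart from textbook facts, we quote only the linear regularity theory stated in Lemma \ref{lem-linear}. It serves to prove (ii), as linear theory does in \cite{GLL}. The only part of it needed for (iii) is the continuity of $u$.

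The one case missing from (iii) lies outside the range of \cite[Theorem 1.1]{GLL}. We include it for completeness.

\begin{proposition}\label{prop-1d}
If $n=1$, the conclusions of Theorem \ref{thm-main}(iii) hold for every $s\in(0,1)$.
\end{proposition}

\subsection{Outline}
Section \ref{sec:pre} fixes the notation and recalls standard facts. Existence and regularity are proved in Section \ref{sec:basic}. Section \ref{sec:struc} contains the deformation argument and finishes the proof of Theorem \ref{thm-main}. Section \ref{sec:1d}, which is not used elsewhere, proves Proposition \ref{prop-1d}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{enumerate}
\item All sets are measurable, and sets that differ by a null set are identified. Level sets such as $\{u<c\}$ are taken inside $\Om$.
\item We write $v_\pm=\max\{\pm v,0\}$. Double integrals with no domain indicated are over $\R^n\times\R^n$.
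\item $C^\beta(\Om)$ is the interior H\"older space, read as $C^{1,\beta-1}(\Om)$ when $1<\beta<2$.
\item $K(z)=c_{n,s}|z|^{-n-2s}$ is the kernel of $(-\Delta)^s$.
\end{enumerate}

\subsection{Fractional spaces and weak solutions}
Let
\[
\cE(v,w)=\frac12\iint(v(x)-v(y))(w(x)-w(y))K(x-y)\dd x\dd y,\qquad \cE(w)=\cE(w,w).
\]
The functions in $H^s(\R^n)$ that vanish outside $\Om$ form a Hilbert space $H^s_0(\Om)$ with norm $\norm{w}^2=\cE(w)+\int w^2$. It embeds compactly in $L^2(\Om)$, see \cite[Theorem 7.1]{NPV}. Writing $v=v_+-v_-$ gives
\begin{equation}\label{eq-parts}
\cE(v,v_+)=\cE(v_+)+\iint v_+(x)v_-(y)K(x-y)\dd x\dd y.
\end{equation}

For $w\in H^s_0(\Om)$ and $G\subset\Om$, set
\[
J(w,G)=\cE(w)+\al\int_Gw^2-\La\int_\Om w^2.
\]
By the Rayleigh principle,
\begin{equation}\label{eq-J}
J(w,G)\ge0\qquad\text{whenever }|G|=A.
\end{equation}
The optimal pairs are exactly the pairs with $|D|=A$, $\norm{u}_{L^2}=1$ and $J(u,D)=0$. They satisfy
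\begin{equation}\label{eq-EL}
\cE(u,\vp)=\int_\Om Vu\vp\quad\text{for all }\vp\in H^s_0(\Om),\qquad V:=\La-\al\chi_D.
\end{equation}

The three assertions of the next lemma are, in order, \cite[Theorem 1.3]{BWZ}, \cite[Theorem 1.1(a)]{RS16} and \cite[Proposition 1.1]{RS14}.

\begin{lemma}[Linear regularity]\label{lem-linear}
Let $f\in L^\infty(\Om)$, and let $u\in H^s_0(\Om)$ be a bounded weak solution of $(-\Delta)^su=f$ in $\Om$. Then $u\in H^{2s}_{loc}(\Om)$, $u\in C^\beta(\Om)$ with $\beta$ as in Theorem \ref{thm-main}, and $u\in C^s(\R^n)$.
\end{lemma}

The hypothesis $2s\le n$ enters only through the following familiar fact.

\begin{lemma}[Points have zero capacity]\label{lem-cap}
Let $2s\le n$, $x_0\in\Om$ and $M>0$. There is $\vp\in C_c^\infty(\Om)$ such that $\norm{\vp}\le1$ and $\vp=M$ near $x_0$.
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(\R^n)$ equal to $M$ near the origin, and let $\psi_r(x)=\psi((x-x_0)/r)$ for small $r>0$. Then $\norm{\psi_r}^2=r^{n-2s}\cE(\psi)+r^n\int\psi^2$. If $2s<n$, we take $\vp=\psi_r$ with $r$ small. If $2s=n$, then $\psi_r$ is bounded in $H^s_0(\Om)$ and tends to $0$ in $L^2$, so it tends to $0$ weakly in $H^s_0(\Om)$. By Mazur's lemma, some finite convex combination of the $\psi_r$ has norm at most $1$, and it still equals $M$ near $x_0$.
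\end{proof}

\section{Basic properties}\label{sec:basic}

We first recall the bathtub principle \cite[Section 1.14]{LL}. Let $0<A<|\Om|$, let $0\le u\in L^2(\Om)$, and define $t$ as in \eqref{eq-sublevel}. Then $0\le t<\infty$ and $|\{u<t\}|\le A\le|\{u\le t\}|$. For $|G|=A$ we have $\int_Gu^2=t^2A+\int_G(u^2-t^2)$. Hence the minimum of $\int_Gu^2$ over such $G$ is attained, and the minimizers are the sets $D$ of measure $A$ with
\begin{equation}\label{eq-bathtub}
\{u<t\}\subset D\subset\{u\le t\}.
\end{equation}
For $A=0$ or $A=|\Om|$ there is only one admissible set.

\begin{lemma}\label{lem-exist}
An optimal pair exists.
\end{lemma}

\begin{proof}
Choose $(u_k,D_k)$ with $\norm{u_k}_{L^2}=1$, $|D_k|=A$ and $J(u_k,D_k)\to0$. Along a subsequence, $u_k\to u$ weakly in $H^s_0(\Om)$ and strongly in $L^2(\Om)$. By the bathtub principle for $|u|$, some set $D$ minimizes $\int_Du^2$ among sets of measure $A$. Then
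\[
\int_Du^2\le\int_{D_k}u^2=\int_{D_k}u_k^2+o(1),
\]
and lower semicontinuity of $\cE$ gives $J(u,D)\le0$.
\end{proof}

The next lemma is standard, and we prove it by three choices of test function. The last one is the kernel splitting of \cite{FJW}.

\begin{lemma}\label{lem-reg}
Every optimal pair $(u,D)$ has the properties in Theorem \ref{thm-main}(ii).
\end{lemma}

\begin{proof}
\emph{Sign.} Testing \eqref{eq-EL} with $u_+$ and using \eqref{eq-parts}, we get
\[
J(u_+,D)+\iint u_+(x)u_-(y)K(x-y)\dd x\dd y=0.
\]
Both terms are nonnegative, so $u_+$ or $u_-$ vanishes. We may assume that $u\ge0$.

\emph{Positivity.} Let $0\le\zeta\in C_c^\infty(\Om)$, $\e>0$ and $v=\e\zeta-u$. On $\{v>0\}$ both $u$ and $v$ are at most $\e\zeta$. Since $(-\Delta)^s\zeta$ is bounded, \eqref{eq-parts} and \eqref{eq-EL} give
\[
\iint v_+(x)v_-(y)K(x-y)\dd x\dd y\le\cE(v,v_+)=\int_\Om\big(\e(-\Delta)^s\zeta-Vu\big)v_+\le C\e^2.
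\]
As $\e\to0$ we have $v_+/\e\to\zeta\chi_{\{u=0\}}$ and $v_-\to u\not\equiv0$ pointwise. Dividing by $\e$ and applying Fatou's lemma, we find that $\zeta\chi_{\{u=0\}}=0$ a.e. Thus $u>0$ a.e. in $\Om$.

\emph{Regularity.} Choose $\delta>0$ so that $K_\delta=K\chi_{\{|z|>\delta\}}$ has integral $\La+1$. By the Cauchy--Schwarz inequality, $K_\delta*u\le c:=\norm{K_\delta}_{L^2}$. Let $w=(u-c)_+$. The integrand of $\cE(u,w)$ is nonnegative, so replacing $K$ by $K_\delta$ can only decrease it. Therefore
\[
\La\int uw\ge\cE(u,w)\ge\int\big((\La+1)u-K_\delta*u\big)w\ge\La\int uw+\int w^2.
\]
Hence $u\le c$, and Lemma \ref{lem-linear} applies with $f=Vu$.
\end{proof}

\section{Structure of optimal configurations}\label{sec:struc}

In the two lemmas of this section, $0<A<|\Om|$ and $(u,D)$ is a fixed optimal pair with $u\ge0$. By \eqref{eq-J}, $D$ minimizes $\int_Du^2$ among sets of measure $A$, so \eqref{eq-bathtub} holds. Since $u>0$ a.e. and $|D|>0$, we have $t>0$.

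\begin{lemma}\label{lem-variation}
There are constants $\mu\in\R$ and $C>0$, and a polynomial $m(h)=h+O(h^2)$, with the following property. Let $F\subset\Om$ have positive measure, and let $\vp\in C_c^\infty(\Om)$ satisfy $\norm{\vp}\le1$. Then
\begin{equation}\label{eq-key}
\mu h\le Ch^2+\al\sup_F\big\{m(h)(u-h\vp)^2\big\}
\end{equation}
for all $h>0$ sufficiently close to $0$ if $F\subset\Om\setminus D$, and for all $h<0$ sufficiently close to $0$ if $F\subset D$.
\end{lemma}

\begin{proof}
\emph{The deformation.} The function $\chi_D$ is not a.e. constant on the connected set $\Om$, so its distributional gradient is not zero. We can therefore fix $X\in C_c^\infty(\Om;\R^n)$ with $\int_D\dv X=-1$. For small $|h|$, the map $\Phi_h(x)=x+hX(x)$ is a diffeomorphism of $\R^n$ which maps $\Om$ onto itself. Its Jacobian $j_h=1+h\dv X+O(h^2)$ is a polynomial in $h$. Put
\[
D_h=\Phi_h(D),\qquad m(h)=A-|D_h|=\int_D(1-j_h)=h+O(h^2).
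\]

\emph{The energy.} For $w\in H^s_0(\Om)$ let $w^h=w\circ\Phi_h^{-1}$. A change of variables gives
\[
J(w^h,D_h)=\frac12\iint(w(x)-w(y))^2K(x-y)\,a_h(x,y)\dd x\dd y-\int_\Om Vw^2j_h,
\]
where
\[
a_h(x,y)=j_h(x)j_h(y)\left|\frac{x-y}{|x-y|}+h\,\frac{X(x)-X(y)}{|x-y|}\right|^{-n-2s}.
\]
We have $a_0=j_0=1$. Since $X$ is Lipschitz, $a_h$, $j_h$ and their first two derivatives in $h$ are bounded for small $|h|$, uniformly in $x\ne y$. Thus $w^h\in H^s_0(\Om)$, and Taylor's formula gives
\[
J(w^h,D_h)=J(w,D)+hB(w,w)+O(h^2\norm{w}^2)
\]
uniformly in $w$, where $B$ is a bounded bilinear form on $H^s_0(\Om)$.

Now take $w=u-h\vp$ and put $\mu=-B(u,u)$. By \eqref{eq-EL}, $J(w,D)=h^2J(\vp,D)$. Also $B(w,w)=-\mu+O(|h|)$ uniformly for $\norm{\vp}\le1$. Hence
\begin{equation}\label{eq-deformed}
J(w^h,D_h)\le-\mu h+Ch^2,
\end{equation}
with $C$ independent of $\vp$.

\emph{The volume.} For small $h\ne0$, the number $m(h)$ has the sign of $h$, and we can choose $S\subset\Phi_h(F)$ with $|S|=|m(h)|$. Let $G=D_h\cup S$ if $F\subset\Om\setminus D$ and $h>0$. Let $G=D_h\setminus S$ if $F\subset D$ and $h<0$. In both cases $|G|=A$, so \eqref{eq-J} yields
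\[
0\le J(w^h,G)=J(w^h,D_h)+\frac{\al}{|S|}\int_Sm(h)(w^h)^2.
\]
The values of $w^h$ on $S$ are values of $w$ on $F$. Together with \eqref{eq-deformed}, this proves \eqref{eq-key}.
\end{proof}

We use this inequality twice: at first order to find $\mu$, and at second order to reach a contradiction.

\begin{lemma}\label{lem-level}
If $2s\le n$, then $|\{u=t\}|=0$.
\end{lemma}

\begin{proof}
\emph{First order.} For $0<\e<t$, consider
\[
F_-=D\cap\{u>t-\e\},\qquad F_+=\{u<t+\e\}\setminus D.
\]
The definition of $t$ gives $|\{u\le t-\e\}|<A$, so $|F_-|>0$. If $\max u\le t$, then $F_+=\Om\setminus D$. Otherwise $F_+$ contains the open set $\{t<u<t+\e\}$, which is nonempty because $u$ is continuous on $\R^n$ and vanishes outside $\Om$. In either case $|F_+|>0$.

Apply \eqref{eq-key} with $\vp=0$ and $F=F_\pm$, divide by $h$, and let $h\to0^\pm$. This gives $\al(t-\e)^2\le\mu\le\al(t+\e)^2$. Hence
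\[
\mu=\al t^2.
\]

\emph{Second order.} Suppose that $|\{u=t\}|>0$. One of the sets $\{u=t\}\setminus D$ and $\{u=t\}\cap D$ then has positive measure; call it $P$. Choose $x_0\in\Om$ such that every neighborhood of $x_0$ meets $P$ in positive measure. Given $M>0$, take $\vp$ from Lemma \ref{lem-cap} and let $F=P\cap\{\vp=M\}$. Then $|F|>0$, and $u-h\vp=t-hM$ on $F$.

Write $m(h)=h+\kappa h^2+O(h^3)$. For small $h$ of the appropriate sign, \eqref{eq-key} becomes
\begin{align*}
0&\le-\al t^2h+Ch^2+\al\,m(h)(t-hM)^2\\
&=\big(C+\al\kappa t^2-2\al tM\big)h^2+O(h^3).
\end{align*}
Dividing by $h^2$ and letting $h\to0$ with $M$ fixed, we obtain
\[
2\al tM\le C+\al\kappa t^2.
\]
The right-hand side does not depend on $M$, and $\al t>0$. This is impossible for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Parts (i) and (ii) are Lemmas \ref{lem-exist} and \ref{lem-reg}. For $0<A<|\Om|$, part (iii) follows from \eqref{eq-bathtub} and Lemma \ref{lem-level}. If $A=0$, then $t=\sup\emptyset=-\infty$, and both $D$ and $\{u\le t\}$ are empty. If $A=|\Om|$, then $t=\max u$, and both sets equal $\Om$.
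\end{proof}

\section{The one-dimensional case}\label{sec:1d}

When $n=1$ and $s>\frac12$, points have positive capacity and Lemma \ref{lem-cap} fails. On an interval we can use reflections instead. The first half of the proof is the usual polarization argument, see \cite{BS,Ghosh}; the monotonicity it yields is also part of \cite[Theorem 1.2]{GLL}. The second half is the maximum principle for antisymmetric functions, familiar from the method of moving planes.

\begin{proof}[Proof of Proposition \ref{prop-1d}]
As above, it suffices to show that $|\{u=t\}|=0$ when $0<A<|\Om|$. We may assume that $\Om=(-b,b)$. For $0<p<b$, write $x^p=2p-x$ and
\[
w(x)=u(x^p)-u(x),\qquad k(x,y)=K(x-y)-K(x-y^p).
\]
Then $k(x,y)>0$ for $x,y>p$, and $w>0$ a.e. on $(b,b+2p)$.

Let $\tilde u(x)$ be the smaller of $u(x)$ and $u(x^p)$ for $x\ge p$, and the larger for $x<p$. This function vanishes outside $\Om$ and has the same distribution as $u$. For $x,y>p$, group the contributions of $(x,y)$, $(x^p,y)$, $(x,y^p)$ and $(x^p,y^p)$ to the energy. Their sum changes only when $w(x)w(y)<0$, and we find
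\[
\cE(u)=\cE(\tilde u)+2\int_p^\infty\!\!\int_p^\infty w_+(x)w_-(y)k(x,y)\dd x\dd y.
\]
By the bathtub principle, $\min_{|G|=A}\int_G\tilde u^2=\int_Du^2$. So \eqref{eq-J} gives $\cE(\tilde u)\ge\cE(u)$, and therefore $w\ge0$ on $(p,\infty)$. As $p$ is arbitrary, $u$ is nonincreasing on $(0,b)$. In the same way it is nondecreasing on $(-b,0)$.

Suppose that $|\{u=t\}|>0$. After reflecting in the origin if necessary, $u=t$ on an open interval $I\subset(0,b)$. On $I$, the function $(-\Delta)^su(x)=\int_{\R\setminus I}(t-u(y))K(x-y)\dd y$ is continuous. By \eqref{eq-EL} it takes only the values $\La t$ and $(\La-\al)t$, so it is constant. Let $p$ be the midpoint of $I$. For $x\in I$ with $x>p$ we get
\[
0=(-\Delta)^su(x)-(-\Delta)^su(x^p)=\int_p^\infty w(y)k(x,y)\dd y>0,
\]
a contradiction.
\end{proof}

\end{document}
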